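\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\spo}{\mathrm{spo}}
\newcommand{\osp}{\mathrm{osp}}
\newcommand{\Op}{\mathrm{Op}}
\newcommand{\oD}{\overline{D}}
\newcommand{\pr}[2]{\langle #1,#2\rangle}
\newcommand{\fall}[2]{(#1)^{\underline{#2}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\title{Differential operators on supercircles and contact superspaces:\\
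equivariant quantization for all weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study differential operators between weighted densities on the contact superspace $\bbR^{2l+1|n}$ as a module over $\spo(2l+2|n)$. The case $l=0$ is that of the supercircle $S^{1|n}$ and $\osp(n|2)$. For every dimension, every pair of weights and every contact order, we decide whether this module is isomorphic to its module of symbols, and whether the equivariant quantization is unique. We give closed formulas in the non-resonant case, and count the quantizations of the full module at the resonant weights where they exist.
\end{abstract}

\section{Introduction}

An equivariant quantization \cite{CMZ,LO,DLO} identifies symbols with differential operators in a way that respects a finite-dimensional algebra of symmetries. Let $\cD_{\lambda,\mu}$ be the space of differential operators from $\lambda$-densities to $\mu$-densities on a contact supermanifold, filtered by the contact order, and put $\delta=\mu-\lambda$. Gargoubi, Mellouli and Ovsienko \cite{GMO} treated the supercircle $S^{1|1}$. They found a unique $\osp(1|2)$-equivariant quantization for $\delta\neq\frac12,1,\frac32,\dots$. At the remaining, resonant, values of $\delta$, they showed that $\cD_{\lambda,\mu}$ is isomorphic to its module of symbols only for $(\lambda,\mu)=(\frac{1-m}{4},\frac{1+m}{4})$ with $m$ odd.

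The generic half of this theorem has been extended several times: to $S^{1|2}$ by Mellouli \cite{Mel} and Mellouli, Nibirantiza and Radoux \cite{MNR}, to $\bbR^{2l+1}$ by Conley and Ovsienko \cite{CO}, and to $S^{1|n}$ with $n\geq3$ by Nibirantiza \cite{Nib}. Each of these constructions excludes a set of critical values of $\delta$. Classifications that include the critical values are known in projective geometry \cite{Lec} and in conformal geometry \cite{Sil,Mic}.

We give such a classification on $\bbR^{2l+1|n}$ for all $(l,n)\neq(0,0)$. Put $N=2l+2-n$. We call the weights \emph{resonant} if
\begin{equation}\label{Res}
2\delta\in\bbZ,\qquad 2\delta\geq\min(2,N).
\end{equation}
We prove that there is exactly one $\spo(2l+2|n)$-equivariant quantization if and only if the weights are not resonant, and we compute it together with its inverse.

For resonant weights and $(l,n)\neq(0,1)$, the module $\cD_{\lambda,\mu}$ is isomorphic to its module of symbols if and only if $\delta<1$ and
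\begin{equation}\label{Spec}
2\lambda\in\bbZ,\qquad |2\lambda+2\mu-N|\leq1 .
\end{equation}
In dimension $1|1$ the condition $\delta<1$ is replaced by ``$2\delta$ is odd'', and we recover the theorem of \cite{GMO}. The infinite series of special weights found there is thus peculiar to $S^{1|1}$. In any other dimension there are exactly $\lfloor 3(n-2l)/2\rfloor$ special pairs if $n>2l$, and none if $n\leq2l$. For instance, the special pairs on $S^{1|2}$ are $(0,0)$, $(0,\frac12)$ and $(-\frac12,0)$. The operators on functions on $S^{1|n}$ admit an equivariant quantization only for $n\leq3$.

These statements follow from Theorem~\ref{Main}, which gives the exact orders at which existence and uniqueness break down. As a by-product, the fine filtration of \cite{CO} turns out to exist at resonant weights too, contrary to a conjecture made there.

Our main tool is a description of $\cD_{\lambda,\mu}$ in homogeneous coordinates. There the symmetry algebra commutes with two copies of $\mathrm{sl}(2)$, an instance of Howe duality \cite{Howe}. The Casimir operator, whose use in this subject goes back to \cite{DLO}, becomes a sum of two commuting operators, and each accounts for one series of resonances.

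\section{Geometry of the contact superspace}

Let $V\neq0$ be a real superspace of dimension $2l|n$ with an even non-degenerate super-skew-symmetric form $\pr{\,}{\,}$. Functions are complex-valued and morphisms of modules are even. We write formulas for even vectors with coefficients in an auxiliary Grassmann algebra. Thus $\pr vw=-\pr wv$, no further signs appear, and an expression of degree $r$ in a vector $v$ stands for all its supersymmetric polarizations.

\subsection{The contact structure}

The superspace $\bbR^{2l+1|n}=\bbR\times V$ has coordinates $(t,x)$ and contact form $\alpha=dt+\pr{x}{dx}$. The contact distribution is spanned by the fields
\[
\oD_v=v\cdot\partial_x+\pr vx\,\partial_t,\qquad
[\oD_v,\oD_w]=-2\pr vw\,\partial_t .
\]
For $l=0$ this is the affine chart of $S^{1|n}$; the compact case is discussed in Remark~\ref{Compact}.

\subsection{Projective/conformal symmetries and weighted densities}

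Let $W=\bbR\oplus V\oplus\bbR$, with points $X=(x_0,x,x_\infty)$ and symplectic form
\[
\omega(X,Y)=x_0y_\infty-x_\infty y_0+\pr xy .
\]
Its superdimension is $N$. Let $\fg=\spo(2l+2|n)$ be the Lie superalgebra of linear vector fields preserving $\omega$. The element $H=x_\infty\partial_{x_\infty}-x_0\partial_{x_0}$ defines a decomposition $\fg=\fg_-\oplus\fg_0\oplus\fg_+$. Here $\fg_0$ is spanned by $H$ and $\spo(V)$, while $\fg_-$ and $\fg_+$ are Heisenberg superalgebras generated, respectively, by
\[
D_v=x_0\,v\cdot\partial_x-\pr vx\,\partial_{x_\infty},
\qquad
K_v=\pr vx\,\partial_{x_0}+x_\infty\,v\cdot\partial_x .
\]
The centre of $\fg_+$ is spanned by $x_\infty\partial_{x_0}$.

We identify $(t,x)$ with the ray through $(1,x,t)$. The invariant form $\omega(X,dX)$ equals $x_0^2\,\alpha$, so $\fg$ acts by contact vector fields. For the same reason, the $\fg$-module $\cF_\lambda$ of $\lambda$-densities $g\,\alpha^\lambda$, $\lambda\in\bbC$, is the space of smooth functions on $\{x_0>0\}$ that are homogeneous of degree $-2\lambda$.

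\section{Differential operators on weighted densities}

Throughout the paper we use the two numbers
\begin{equation}\label{sm}
s=2\delta-1,\qquad m=2\delta+1-N=s+n-2l .
\end{equation}
The weights are resonant precisely when $s$ or $m$ is a positive integer.

\subsection{The modules $\cD_{\lambda,\mu}$}

Write $\cD=\cD_{\lambda,\mu}$. The submodule $\cD^d$ of operators of \emph{contact order} at most $d$ is spanned by the products $g\,\oD_{v_1}\cdots\oD_{v_i}$ with $i\leq d$. Our orders are integers, twice those of \cite{GMO}. By the Poincar\'e--Birkhoff--Witt theorem, the symmetrized monomials $\partial_t^j\,\oD_v^{\,r}$ with $2j+r\leq d$ give a basis of $\cD^d$ over the functions. The \emph{space of symbols} of order at most $d$ is $\cS^d=\bigoplus_{i\leq d}\cD^i/\cD^{i-1}$. We allow $d=\infty$, with $\cD^\infty=\cD$ and $\cS^\infty=\cS$.

\subsection{Homogeneous coordinates}

Consider functions $P(X,Y)$ on $\{x_0>0\}\times W$ that are polynomial in $Y$. The diagonal action of $\fg$ commutes with the Euler operators $E_X,E_Y$, with
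\[
e=X\cdot\partial_Y,\qquad f=Y\cdot\partial_X,
\]
with multiplication by $\omega=\omega(X,Y)$, and with the divergence $\Delta$ defined by
\[
\Delta\big(g(X)\,\omega(Z,Y)^k\big)=k\,(\partial_Zg)\,\omega(Z,Y)^{k-1},\qquad Z\in W.
\]
Both $\omega$ and $\Delta$ are skew-symmetric pairings, of $X$ with $Y$ and of $\partial_X$ with $\partial_Y$. Hence they commute with $e$ and $f$. Moreover,
\begin{equation}\label{sl2}
[e,f]=E_X-E_Y,\qquad [\Delta,\omega]=E_X+E_Y+N .
\end{equation}
For $n=0$, the operators induced by $e$ and $f$ on ordinary principal symbols were used in \cite{FMP}.

Let $\cP_k$ be the space of functions of degree $k-2\delta$ in $X$ and $k$ in $Y$. If $R$ has total degree $2(k-1)-2\delta$, for example if $R\in\cP_{k-1}$, then \eqref{sl2} gives
\begin{equation}\label{Comm}
\Delta^i\omega R=\omega\Delta^iR+i\,(2k-m-i)\,\Delta^{i-1}R .
\end{equation}
Define a $\fg$-morphism $\Op:\bigoplus_k\cP_k\to\cD$ by $g(X)\,\omega(Z,Y)^k\mapsto g(X)\,\partial_Z^k$. Put
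\[
\cP_{j,k}=\cP_k\cap\ker e^{j+1},\qquad
\cD_{j,k}=\sum_{i\leq k}\Op(\cP_{j,i}),
\]
these spaces being zero if an index is negative.

\begin{prop}\label{Model}
The map $\Op$ is surjective, and its kernel is spanned by the elements
\begin{equation}\label{Ker}
\omega P+(2\lambda+k)P,\qquad P\in\cP_k,\quad k\geq0 .
\end{equation}
The $\fg$-module $\cD_{j,k}$ is spanned by the operators $g\,\partial_t^i\,\oD_v^{\,r}$ with $i\leq j$ and $i+r\leq k$.
\end{prop}

\begin{proof}
The $k$-th derivatives of an element of $\cF_\lambda$ have degree $-2\lambda-k$. By Euler's identity, $\Op$ kills \eqref{Ker}.

The functions
\[
\zeta=y_0/x_0,\qquad \eta=y-\zeta x,\qquad \omega
\]
are linear coordinates in $Y$, and in these coordinates $e=\partial_\zeta$. The map $\Op$ sends $y_0$ to $-\partial_{x_\infty}$ and $\pr v\eta$ to $\oD_v$. Since $\partial_t$ and $\oD_v$ annihilate the coefficient $\pr vx$ of $\oD_v$, we have, on $x_0=1$,
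\[
\Op\big(g\,\zeta^i\pr v\eta^r\big)=g\,(-\partial_t)^i\,\oD_v^{\,r}.
\]
So $\Op$ is bijective on the elements that do not involve the coordinate $\omega$. Any element reduces to one of these modulo \eqref{Ker}, without increase of its degree in $\zeta$.
\end{proof}

\subsection{The space of symbols}

Put $\Sigma_{j,k}=\cD_{j,k}/(\cD_{j-1,k}+\cD_{j,k-1})$. These are the fine symbol modules of \cite{CO,Nib}, indexed differently. The module $\Sigma_{j,k}$ is non-zero exactly when $(j,k)$ belongs to
\[
I=\{(j,k)\in\bbZ^2:\ 0\leq j\leq k,\ \text{and } k-j\leq n \text{ if } l=0\},
\]
and Proposition~\ref{Model} gives
\[
\cS^d=\bigoplus_{(j,k)\in I,\ j+k\leq d}\Sigma_{j,k}.
\]
Let $\cH_{j,k}$ be the space of functions killed by $e$, of degree $j+k-2\delta$ in $X$ and $k-j$ in $Y$. The coordinates $\zeta,\eta,\omega$ show that $\Op$ and $e^j/j!$ induce $\fg$-isomorphisms
\[
\Sigma_{j,k}\cong\cP_{j,k}/(\cP_{j-1,k}+\omega\cP_{j,k-1})\cong\cH_{j,k}/\omega\cH_{j,k-1}.
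\]
Restricting to $x_0=1$, $\omega=0$, we regard an element of the last quotient as a function $S(t,x;\eta)$, polynomial of degree $r=k-j$ in $\eta$. On this locus $D_v\eta=H\eta=0$ and $K_v\eta=-\pr x\eta v-\pr v\eta x$. Therefore $\fg_-$ acts on $(t,x)$ only, $\spo(V)$ acts linearly on $x$ and $\eta$, and
\begin{equation}\label{Act}
\begin{aligned}
H&=\cE+2\delta-j-k,\qquad\text{where }\ \cE=2t\partial_t+x\cdot\partial_x,\\
K_v&=\pr vx\,(j+k-2\delta-t\partial_t-x\cdot\partial_x)+t\,v\cdot\partial_x
-\big(\pr x\eta v+\pr v\eta x\big)\cdot\partial_\eta .
\end{aligned}
\end{equation}

\begin{lem}\label{Div}
Let $(j,k)\in I$, and let $k'$ be an integer with $j\leq k'<k$ and $k+k'=m$. Then $\Delta^{k-k'}$ induces a non-zero $\fg$-morphism $\Sigma_{j,k}\to\Sigma_{j,k'}$.
\end{lem}

\begin{proof}
Put $b=k-k'=2k-m$. By \eqref{Comm}, the map $\Delta^b:\cH_{j,k}\to\cH_{j,k'}$ descends to the quotients. Apply it to the product of a power of $x_0$ and $g(x)h(\eta)$, where $g$ and $h$ are homogeneous polynomials of degrees $b$ and $k-j\geq b$. This function does not depend on $x_\infty,y_\infty$, so only the contraction of $\partial_x$ with $\partial_y$ contributes. At $x_0=1$, $y_0=0$ the result is, up to a non-zero factor, the derivative of $h(y)$ by the constant coefficient operator of order $b$ dual to $g$. It is non-zero for suitable $g$ and $h$.
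\end{proof}

\section{Jordan blocks of the Casimir operator}

Define two operators on $\cP_k$ by
\[
A=fe,\qquad B=k(k-m)-\omega\Delta .
\]
They commute with multiplication by $\omega$; for $B$ this is \eqref{Comm} with $i=1$. Hence they preserve the span of \eqref{Ker} and act on $\cD$. They also preserve each $\cP_{j,k}$.

On $\cP_k$ we have $[e,f]=-s-1$, whence $e^iA=fe^{i+1}+i(i-s)e^i$. Thus $A-j(j-s)$ maps $\cP_{j,k}$ to $\cP_{j-1,k}$, and $B-k(k-m)$ maps it to $\omega\cP_{j,k-1}$. Induction gives two identities on $\cP_k$:
\begin{equation}\label{Prod}
f^je^j=\prod_{i=0}^{j-1}\big(A-i(i-s)\big),\qquad
\omega^b\Delta^b=\prod_{i=k-b+1}^{k}\big(i(i-m)-B\big).
\end{equation}

\begin{prop}\label{Cas}
The quadratic Casimir element $C$ of $\fg$, suitably normalized, acts on $\cD$ as $A+B+\delta(2\delta-N)$. In particular, it acts on $\Sigma_{j,k}$ by the scalar
\[
j(j-s)+k(k-m)+\delta(2\delta-N).
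\]
\end{prop}

\begin{proof}
We normalize $C$ so that on a tensor power of $W^*$ it has the standard form: each factor contributes $(N+1)/2$, and each pair of factors contributes the transposition minus the contraction followed by insertion of $\omega$. Consider polynomials of bidegree $(p,k)$ in $(X,Y)$. The pairs within $X$ or within $Y$ contribute $\binom p2+\binom k2$. The mixed pairs contribute $(fe-k)-\omega\Delta$. So
\[
C=\tfrac12E_X(E_X+N)+\tfrac12E_Y(E_Y+N-2)+fe-\omega\Delta .
\]
Both sides are differential operators, so the identity holds for smooth functions too. Now substitute $E_X=k-2\delta$ and $E_Y=k$.
\end{proof}

We introduce two \emph{critical orders}. If $s$ is a positive integer, put
\begin{equation}\label{d1}
d_1=2\lfloor s/2\rfloor+2,
\end{equation}
unless $(l,n)=(0,1)$ and $s$ is even. In all other cases put $d_1=\infty$. If $m$ is a positive integer, put $\kappa=\lfloor m/2\rfloor+1$ and
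\begin{equation}\label{d2}
d_2=\min\{j+k:\ (j,k)\in I,\ 2k>m\}=
\begin{cases}\kappa,& l>0,\\ \max(\kappa,\,2\kappa-n),& l=0.\end{cases}
\end{equation}
Otherwise put $d_2=\infty$. The weights are resonant if and only if $d_1$ or $d_2$ is finite. Since $2\lambda+2\mu-N=4\lambda+m-1$, for finite $d_2$ condition \eqref{Spec} means
\begin{equation}\label{Spec2}
-2\lambda\in\{m-\kappa,\dots,\kappa-1\}=\big\{\lfloor (m-1)/2\rfloor,\ \lfloor m/2\rfloor\big\}.
\end{equation}

\begin{thm}\label{Jordan}
(i) If $d_1$ is finite, then $C$ is not diagonalizable on $\cD^{d_1}$.

(ii) If $d_2<d_1$ and \eqref{Spec} fails, then $C$ is not diagonalizable on $\cD^{d_2}$.
\end{thm}

\begin{proof}
It suffices to find a subquotient on which $C$ is not diagonalizable.

Part (i). Let $j=\lfloor s/2\rfloor+1$ and $a=2j-s\in\{1,2\}$, so that $a\leq j$. On the subquotient $\cD_{j,j}/\cD_{j,j-1}\cong\cP_j/\omega\cP_{j-1}$ of $\cD^{2j}$ the operator $B$ is a scalar. The eigenvalues of $A$ there are among the $i(i-s)$ with $0\leq i<j$, because $i=j$ and $i=j-a$ give the same value. If $C$ were diagonalizable, $f^je^j$ would vanish on this subquotient by \eqref{Prod}.

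There is a non-zero homogeneous polynomial $g$ of degree $a$ on $V$, since the case $(l,n)=(0,1)$, $a=2$ is excluded. Put $U=g(x)/x_0$ and $P=\zeta^jU/j!\in\cP_j$. Then $f^je^jP=f^jU$. At $X=(1,0,0)$, $Y=(y_0,y,0)$, where $\omega=0$, this function equals
\[
\frac{d^j}{d\varepsilon^j}\Big|_{\varepsilon=0}\ \frac{\varepsilon^a g(y)}{1+\varepsilon y_0}
=j!\,(-y_0)^{j-a}g(y)\neq0 .
\]
So $f^je^jP\notin\omega\cP_{j-1}$.

Part (ii). Let $(j,k)$ realize the minimum in \eqref{d2}, so $k=\kappa$. Put $k'=m-k\geq0$ and $b=k-k'\in\{1,2\}$. We claim that $k'\geq j$. This is clear if $j=0$. Otherwise $l=0$ and $k-j=n$, so the claim can fail only for $n=1$ and $m$ even. But then $d_1=m<d_2=m+1$, which is excluded.

On $\cD_{j,k}/(\cD_{j-1,k}+\cD_{j,k'-1})$ the operator $A$ is a scalar. The eigenvalues of $B$ there are the $i(i-m)$ with $k'<i\leq k$, because $i=k'$ and $i=k$ give the same value. If $C$ were diagonalizable, the second product in \eqref{Prod} would vanish on this subquotient. By \eqref{Ker}, this product sends $\Op(P)$, for $P\in\cP_{j,k}$, to
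\[
\Op(\omega^b\Delta^bP)=(-1)^b\prod_{i=k'}^{k-1}(2\lambda+i)\ \Op(\Delta^bP).
\]
The numerical factor is non-zero since \eqref{Spec2} fails. By Lemma~\ref{Div}, the class of $\Op(\Delta^bP)$ in the submodule $\Sigma_{j,k'}$ is non-zero for some $P$.
\end{proof}

\section{Invariant operators between symbols}

In this section an \emph{intertwiner} is a $\fg$-morphism
\[
T:\Sigma_{j,k}\to\Sigma_{j',k'}\qquad\text{with}\qquad q=j+k-j'-k'>0 .
\]
We assume neither locality nor continuity. Put $r=k-j$ and $r'=k'-j'$, and let $\tau(S)=(TS)(0,0;\cdot)$. The \emph{weight} of a polynomial in $(t,x)$ is its $\cE$-eigenvalue.

\subsection{Reduction to polynomials}

\begin{lem}\label{Local}
The map $\tau$ is $\spo(V)$-equivariant and vanishes on $\fg_+\Sigma_{j,k}$. It depends only on the Taylor component of weight $q$ at the origin, and it determines $T$.
\end{lem}

\begin{proof}
The first sentence follows from \eqref{Act}, which also gives $\tau\circ(\cE-q)=0$. Monomials of weight other than $q$ lie in the image of $\cE-q$. So does any $S$ without Taylor terms of weight at most $q$, since then
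\[
S=(\cE-q)\int_0^1\rho^{-q-1}S(\rho^2t,\rho x;\eta)\,d\rho .
\]
Hence $\tau$ depends only on the component of weight $q$.

Suppose that $\tau=0$. Since $T$ commutes with $\fg_-$, every $TS$ is flat at the origin. A flat eigenvector of $\cE$ is zero, so $T$ kills the polynomials. The even Heisenberg translations normalize $\fg$, so the argument above applies at each real point: the value of $TS$ there depends only on a finite jet of $S$. Hence every $TS$ vanishes at all real points. Using $\fg_-$ again, we see that its derivatives in the odd directions vanish there too, and $T=0$.
\end{proof}

\begin{lem}\label{Generic}
If $2\delta\notin\bbZ$, every intertwiner is zero.
\end{lem}

\begin{proof}
In this proof we restrict all modules to their polynomial elements, that is, polynomials in $x,x_\infty,Y$ with powers of $x_0$ as coefficients. Let $F$ be the space of such functions of $X$ alone, of degree $\nu=k-2\delta\notin\bbZ$. Up to a non-zero constant, $x_\infty\partial_{x_0}$ multiplies a monomial by $x_\infty/x_0$. Modulo $x_\infty$, the field $K_v$ likewise multiplies it by $\pr vx/x_0$. So $x_0^\nu$ generates $F$ over $U(\fg_+)$, and $F$ is free by comparison of graded dimensions. Then $\cP_k=F\otimes S^kW^*$ is free as well.

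The submodules $\omega^{k-h}\cP_{i,h}$ filter $\cP_k$ with quotients $\Sigma_{i,h}$, $h\leq k$. As $s,m\notin\bbZ$, the pairs of eigenvalues of $(A,B)$ on these quotients are distinct. Hence $\Sigma_{j,k}$ is a graded direct summand of $\cP_k$. A graded projective $U(\fg_+)$-module that is bounded below is free. The graded dimension of $\Sigma_{j,k}$ now shows that its generators have weight $0$. So all polynomials of weight $q$ lie in $\fg_+\Sigma_{j,k}$, and $\tau=0$.
\end{proof}

\subsection{Invariant theory}

We encode $T$ by the polynomial
\[
\Phi(z,p,u,w)=\tau\big(\exp(zt+\pr px)\,\pr u\eta^r\big)(w),\qquad p,u,w\in V .
\]
It is $\spo(V)$-invariant, of degree $r$ in $u$ and $r'$ in $w$. It has degree $q$ in $(z,p)$ if $z$ is given degree $2$. We call $T$ \emph{elementary} if $\Phi$ is a linear combination of monomials
\begin{equation}\label{Mon}
z^i\pr pw^a\pr pu^b\pr uw^c .
\end{equation}
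Comparing degrees, we get
\begin{equation}\label{Deg}
i+a=j-j',\qquad i+b=k-k',\qquad b+c=r .
\end{equation}

We use the following classical facts \cite{Weyl}. The $\mathrm{Sp}(2l)$-invariant polynomials in several vectors are polynomials in their pairwise products; for four vectors and $l\geq2$ these products are algebraically independent. The $\mathrm O(n)$-invariant multilinear forms in $2h$ vectors are spanned by the products over perfect matchings; these are linearly independent if $h\leq n$.

If $l=0$, the group $\mathrm O(n)$ normalizes $\fg$ and acts on the symbols. So every intertwiner is a sum $T_++T_-$ of two intertwiners, where $T_+$ commutes and $T_-$ anticommutes with the reflections. We call $T$ \emph{proper} if $l>0$, or if $l=0$ and $T=T_+$.

\begin{lem}\label{Elem}
Let $T\neq0$ be proper. Then $j'\leq j$ and $k'\leq k$. Moreover, $T$ is elementary if $l\neq1$, or $n=0$, or $r<n$.
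\end{lem}

\begin{proof}
For $l=0$ use the description of the $\mathrm O(n)$-invariants and \eqref{Deg}.

Let $l\geq1$. Choose at most $2l$ of the vectors $p,u,w$, and let $\theta$ denote their odd coordinates. We claim that a non-zero invariant remains non-zero at $\theta=0$. Indeed, where the even parts of the chosen vectors are independent, the odd elements of $\spo(V)$ combine to give derivations of the form $\partial/\partial\theta_i$ plus terms that do not lower the degree in $\theta$. The component of lowest degree in $\theta$ of an invariant is therefore killed by all the $\partial/\partial\theta_i$, which proves the claim.

First choose $w$ alone. Then $\Phi$ is non-zero at some non-zero even vector $w_0$. Take a semisimple element of $\mathrm{sp}(2l)$ with eigenvalues in $\{0,\pm1\}$ and with eigenvalue $1$ on $w_0$. Invariance under this element forces $r'\leq q+r$, that is, $k'\leq k$. Choosing $u$ instead gives $r\leq q+r'$, that is, $j'\leq j$.

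It remains to show that, in the cases listed, an invariant of the given degrees is determined by its restriction to even vectors. The description of the $\mathrm{Sp}(2l)$-invariants then finishes the proof. For $n=0$ there is nothing to show. For $l\geq2$ choose all three vectors. For $r<n$ choose $p$ and $w$. The restriction to $\theta=0$ is then $\mathrm{so}(n)$-invariant and of degree less than $n$ in the odd coordinates of $u$, so it does not depend on them.
\end{proof}

\begin{lem}\label{Hodge}
Let $l=0$. If $n$ is odd, every intertwiner is proper. If $n$ is even and $T_-\neq0$, then $(k-\frac n2,\,j+\frac n2)\in I$, and $T_-$ is the composition of the Hodge isomorphism
\[
*:\Sigma_{j,k}\to\Sigma_{k-n/2,\,j+n/2}
\]
with a proper intertwiner.
\end{lem}

\begin{proof}
The degree of $\Phi$ in $(p,u,w)$ has the parity of $q+r+r'=2(k-j')$. So $-1\in\mathrm O(n)$ fixes $\Phi$, which settles the case of odd $n$.

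Let $n$ be even. The quotient $\cH_{j,k}/\omega\cH_{j,k-1}$ makes sense for negative $j$ as well, and \eqref{Act} and Lemma~\ref{Local} remain valid for it. The action \eqref{Act} depends only on $j+k$ and on the $\mathrm{so}(n)$-module $\Lambda^r\bbC^n$ of polynomials in $\eta$. So the Hodge star in $\eta$ is a $\fg$-isomorphism, and it anticommutes with the reflections. Thus $T_-\circ*^{-1}$ is $\mathrm O(n)$-equivariant, hence elementary, and \eqref{Deg} gives $k-\frac n2\geq j'\geq0$.
\end{proof}

\begin{lem}\label{Stable}
Let $T\neq0$ be elementary, with $j'<j$. If $l\geq2$ or $k-j'\leq\max(n,1)$, then $j+j'=s$.
\end{lem}

\begin{proof}
By \eqref{Act}, the condition $\tau\circ K_v=0$ reads
\begin{equation}\label{Sing}
(j+k-s-z\partial_z-p\cdot\partial_p)(v\cdot\partial_p)\Phi
-(v\cdot\partial_u)(u\cdot\partial_p)\Phi
+\pr pv\,\partial_z\Phi-\pr uv\,\square\Phi=0 .
\end{equation}
Here $\square$ is the contraction of $\partial_p$ with $\partial_u$, normalized by $\square\,\pr px\pr u\eta=\pr x\eta$. It maps a monomial \eqref{Mon} to a combination of such monomials with one product fewer.

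By \eqref{Deg}, the left-hand side of \eqref{Sing} has degree at most $k-j'$ in the six products of $v,p,u,w$. Under our hypothesis the monomials of such degree are linearly independent. For $l\geq2$ one restricts to even vectors. For $k-j'\leq n$ one polarizes and restricts to odd vectors. In degree one the claim is obvious. So we may compare coefficients.

Only the first two terms of \eqref{Sing} contain $\pr vw$. The monomial \eqref{Mon} contributes to $\pr vw\,z^i\pr pw^{a-1}\pr pu^b\pr uw^c$ the coefficient
\[
a\,(j+k-s-i-a-b+1)-a\,(c+1)=a\,(j+j'-s).
\]
If $j+j'\neq s$, only $a=0$ can occur, so $\Phi$ is a multiple of a single monomial with $i=j-j'>0$. Then $(u\cdot\partial_p)\Phi=0$, and only the third term of \eqref{Sing} contains $\pr pv$. This term is non-zero, a contradiction.
\end{proof}

\subsection{Intertwiners and critical orders}

\begin{prop}\label{Inter}
(i) If $s$ is an integer and $s\leq0$, the non-zero proper intertwiners are exactly the non-zero multiples of the operators of Lemma~\ref{Div}.

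(ii) For any weights, an intertwiner with $j+k<\min(d_1,d_2)$ is zero.
\end{prop}

\begin{proof}
The Hodge isomorphism preserves $j+k$. By Lemmas~\ref{Generic} and~\ref{Hodge}, we may therefore assume that $s,m\in\bbZ$ and that $T\neq0$ is proper. Then $j'\leq j$ and $k'\leq k$, with at least one inequality strict. Proposition~\ref{Cas} gives
\begin{equation}\label{Eq}
(j-j')(j+j'-s)+(k-k')(k+k'-m)=0 .
\end{equation}

Part (i). The first term of \eqref{Eq} is positive unless $j'=j$. Hence $k'<k$ and $k+k'\leq m$. It follows that $k\leq m\leq n-2l$. So $T$ is elementary by Lemma~\ref{Elem}, and Lemma~\ref{Stable} excludes $j'<j$. Thus $j'=j$ and $k+k'=m$. By \eqref{Deg}, only one monomial \eqref{Mon} is available, so $T$ is unique up to a factor. The operator of Lemma~\ref{Div} is proper, and (i) follows.

Part (ii). If $s\leq0$, part (i) gives $2k>m\geq1$, so $j+k\geq d_2$. Let $s\geq1$. Then $2j\leq s$, because $2j\leq j+k<2\lfloor s/2\rfloor+2$. (When $(l,n)=(0,1)$ and $s$ is even, we use $d_2=s+1$ here.) So the first term of \eqref{Eq} is negative unless $j'=j$.

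If $m\geq1$, then $2k\leq m$ by \eqref{d2}. The second term is then negative unless $k'=k$, which contradicts \eqref{Eq}.

If $m\leq0$, then $l\geq1$ by \eqref{sm}. The second term is positive unless $k'=k$, so $j'<j$ and $j+j'<s$. For $l\geq2$ this contradicts Lemmas~\ref{Elem} and~\ref{Stable}. For $l=1$ we have $2\leq2j\leq s=m+2-n\leq2$. So $m=n=0$, $j=1$ and $j'=0$. Now \eqref{Eq} reads $k^2-k'^2=1$, whence $k-j'=1$, and the same two lemmas give a contradiction.
\end{proof}

\section{Equivariant quantization and symbol maps}

\subsection{The main theorem}

A \emph{quantization} of $\cD^d$ is an even linear map $Q:\cS^d\to\cD^d$ whose restriction to each $\cD^i/\cD^{i-1}$ is a section of the projection $\cD^i\to\cD^i/\cD^{i-1}$. It is bijective, and its inverse is a \emph{symbol map}. We say that a critical order \eqref{d1} or \eqref{d2} is \emph{reached} if it is finite and at most $d$.

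\begin{thm}\label{Main}
Let $(l,n)\neq(0,0)$, $\lambda,\mu\in\bbC$ and $0\leq d\leq\infty$.

(i) If neither $d_1$ nor $d_2$ is reached, then $\cD^d_{\lambda,\mu}$ has a unique $\spo(2l+2|n)$-equivariant quantization.

(ii) If only $d_2$ is reached and \eqref{Spec} holds, then an equivariant quantization exists and is not unique.

(iii) In all other cases the modules $\cD^d_{\lambda,\mu}$ and $\cS^d$ are not isomorphic.
\end{thm}

For $d=\infty$ we can also count the quantizations.

\begin{cor}\label{Full}
The module $\cD_{\lambda,\mu}$ has a unique equivariant quantization if and only if the weights are not resonant. For resonant weights it is isomorphic to $\cS$ if and only if \eqref{Spec} holds and one of the following is true:

(a) $(l,n)=(0,1)$ and $m$ is odd;

(b) $(l,n)\neq(0,1)$ and $1\leq m\leq n-2l$.

\noindent
The equivariant quantizations then form an affine space. Its dimension is $m$ in case (a), and $\binom{\rho+1}{2}+\binom{\rho'+1}{2}$ in case (b), where
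\[
\rho=\Big\lfloor\frac{m+1}{2}\Big\rfloor,\qquad
\rho'=\begin{cases}\max\big(0,\min(\rho,\ m+1-\frac n2)\big)&\text{if $l=0$ and $n$ is even},\\ 0&\text{otherwise}.\end{cases}
\]
\end{cor}

The explicit formulas depend on the dimension only through $m$. We write $\fall{\nu}{i}=\nu(\nu-1)\cdots(\nu-i+1)$.

\begin{prop}\label{Formula}
For non-resonant weights, the equivariant quantization sends the class of $S\in\cH_{j,k}$ to
\begin{equation}\label{Q}
Q(S)=\frac{1}{\fall{2j-s-1}{j}}\sum_{i=0}^{k-j}
\frac{\binom{2\lambda+k-1}{i}}{\fall{2k-m-1}{i}}\ \Op\big(f^j\Delta^iS\big).
\end{equation}
The component in $\Sigma_{j,k}$ of the inverse map vanishes on $\Op(\cP_h)$ for $h<k$. For $P\in\cP_{k+i}$, $i\geq0$, it is given, modulo $\omega$, by
\begin{equation}\label{Sym}
\sigma_{j,k}(\Op P)=(-1)^i\,\frac{\binom{2\lambda+k+i-1}{i}}{\fall{2k-m+i}{i}}
\sum_{h=0}^{k-j}\frac{(-1)^h\,f^he^{j+h}\Delta^iP}{j!\,h!\,\fall{2j-s+h}{h}} .
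\end{equation}
\end{prop}

\begin{rmk}\label{Compact}
The operators $e,f,\omega,\Delta$ and $\Op$ do not refer to the chart $x_0>0$. The construction below therefore works on the supersphere $S^{2l+1|n}$ of all rays in $W$, and in particular on $S^{1|n}$. The obstructions in the proof of Theorem~\ref{Jordan} are differential operators that are non-zero in a chart. So Theorem~\ref{Main} holds on $S^{2l+1|n}$ too, with uniqueness understood among local maps.
\end{rmk}

\subsection{Proof of Theorem \ref{Main}}

We prove the theorem, Corollary~\ref{Full} and Proposition~\ref{Formula} together, in three parts.

\medskip
\textbf{A. Existence and explicit formulas.}
Assume that we are in case (i) or (ii), and let $(j,k)\in I$ with $j+k\leq d$. As in \cite{CO,Nib}, we lift $\Sigma_{j,k}$ first to ordinary principal symbols, and then to operators.

The module $\cP_{j,k}/\omega\cP_{j,k-1}$ is filtered with quotients $\Sigma_{i,k}$, $i\leq j$, on which $A$ acts by $i(i-s)$. Suppose that $i+j=s$ for some $i<j$ with $(i,k)\in I$. Then $s$ is a positive integer and $d\geq2j\geq2\lfloor s/2\rfloor+2$. As $d_1$ is not reached, $(l,n)=(0,1)$ and $s$ is even. But in this dimension $j-i=1$, so $s$ is odd, a contradiction. Hence the $j(j-s)$-eigenspace of $A$ projects isomorphically onto $\Sigma_{j,k}$. This gives an equivariant section $\Sigma_{j,k}\to\cP_{j,k}/\omega\cP_{j,k-1}$.

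For the second step, put
\[
Q_k(P)=\sum_{i=0}^k\gamma_i\,\Op(\Delta^iP),\qquad P\in\cP_k,\quad\gamma_0=1 .
\]
By \eqref{Comm} and \eqref{Ker}, this equivariant map kills $\omega\cP_{k-1}$ provided that
\begin{equation}\label{Rec}
i\,(2k-m-i)\,\gamma_i=(2\lambda+k-i)\,\gamma_{i-1},\qquad 1\leq i\leq k .
\end{equation}
It is then the projectively equivariant quantization of \cite{LO,Lec,MR}, written in homogeneous coordinates. If $2k-m\notin\{1,\dots,k\}$, the solution of \eqref{Rec} is
\[
\gamma_i=\binom{2\lambda+k-1}{i}\Big/\fall{2k-m-1}{i}.
\]
Otherwise $m$ is a positive integer and $k\geq\kappa$. Then $d_2$ is reached, and \eqref{Spec2} shows that $i_0=k+2\lambda$ is an integer with $1\leq i_0\leq2k-m$. We solve \eqref{Rec} for $i<i_0$ and put $\gamma_i=0$ for $i\geq i_0$.

Since $\Delta$ commutes with $e$, we have $Q_k(P)-\Op(P)\in\cD_{j,k-1}$ for $P\in\cP_{j,k}$. So the two steps compose to an equivariant section $\Sigma_{j,k}\to\cD_{j,k}$. The sum of these sections is an equivariant quantization.

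Now let the weights be non-resonant, so that no denominator in \eqref{Q} or \eqref{Sym} vanishes. For $S\in\cH_{j,k}$, relations \eqref{sl2} give $e^jf^jS=j!\,\fall{2j-s-1}{j}S$. We may therefore take $S\mapsto f^jS/\fall{2j-s-1}{j}$ as the first step, which yields \eqref{Q}.

The sum in \eqref{Sym} is the extremal projector of $\mathrm{sl}(2)$ applied to $U=e^j\Delta^iP/j!$. It lies in $\cH_{j,k}$ because
\[
ef^he^hU=f^he^{h+1}U+h(2j-s+h)f^{h-1}e^hU .
\]
The factor $\beta_i$ in front of the sum satisfies $i(2k-m+i)\beta_i+(2\lambda+k+i-1)\beta_{i-1}=0$. By \eqref{Comm}, the right-hand side of \eqref{Sym} therefore vanishes modulo $\omega$ on the elements \eqref{Ker}. So $\sigma_{j,k}$ is a well-defined $\fg$-morphism. It kills $\cD_{j',k'}$ unless $j'\geq j$ and $k'\geq k$, and on $\cD_{j,k}$ it is the projection to $\Sigma_{j,k}$. Hence $\sum\sigma_{j,k}$ is an equivariant symbol map. It equals $Q^{-1}$ by part B.

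\medskip
\textbf{B. Uniqueness.}
Fix an equivariant quantization $Q$. The others are exactly the maps $Q\circ(\mathrm{Id}+T)$, where $T$ is a $\fg$-endomorphism of $\cS^d$ that strictly lowers the order. The components of $T$ are intertwiners.

In case (i) they all vanish, by Proposition~\ref{Inter}(ii). In case (ii) we have $d_2<d_1$. The indices $j,k,k'$ in the proof of Theorem~\ref{Jordan}(ii) do not depend on condition \eqref{Spec}, and they satisfy the hypotheses of Lemma~\ref{Div}. This gives a non-zero intertwiner with $j+k=d_2$.

The list in Corollary~\ref{Full} is the theorem for $d=\infty$, since $s\leq0$ means $m\leq n-2l$. It remains to count all intertwiners.

In case (b), Proposition~\ref{Inter}(i) gives one proper intertwiner for each pair of integers $0\leq j\leq k'<\rho$, with $k=m-k'$. Note that $(j,k)\in I$ because $k\leq m\leq n$. There are $\binom{\rho+1}2$ such pairs. By Lemma~\ref{Hodge}, further intertwiners occur only for $l=0$ and $n$ even. They are the compositions with $*$ of the proper ones that have $k\geq n/2$. This condition means $k'<\rho'$, and leaves $\binom{\rho'+1}2$ pairs.

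In case (a), the symbols of order $i$ form a single module, which is $\cF_{\delta-i/2}$ up to parity. By Proposition~\ref{Cas}, $C$ acts on it by $\frac12i(i+1-2m)$ plus a constant. So a non-zero intertwiner from order $i$ to order $i'<i$ requires $i+i'=2m-1$, which leaves $m$ pairs. The polynomials of a given weight form a line, so Lemma~\ref{Local} allows at most one intertwiner for each pair, up to a factor. One exists, because $\oD^{\,q}:\cF_{(1-q)/4}\to\cF_{(1+q)/4}$ is $\osp(1|2)$-invariant for odd $q$; see \cite[Proposition~5.1]{GMO}.

\medskip
\textbf{C. Obstructions.}
In case (iii), either $d_1$ is reached, or only $d_2$ is reached and \eqref{Spec} fails. By Theorem~\ref{Jordan}, the Casimir element is not diagonalizable on $\cD^d$. By Proposition~\ref{Cas}, it is diagonalizable on $\cS^d$. So the two modules are not isomorphic, even by a map that ignores the filtrations. \qed

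\subsection{Discussion}

Let $\cG^b\subset\cD_{\lambda,\mu}$ be the span of the operators $g\,\partial_t^j\oD_v^{\,r}$ with $3j+r\leq b$. Its graded module is $\bigoplus_{2j+k\leq b}\Sigma_{j,k}$. For $n=0$ and non-resonant weights, Conley and Ovsienko used the equivariant quantization to construct a filtration with these graded modules that is invariant under all contact vector fields; see also \cite{Con} for dimension three. They conjectured that no such filtration exists for resonant weights \cite[Sections 2.3 and 2.4]{CO}. For $n=0$ the quantization does fail at every resonance, by Corollary~\ref{Full}. The filtration, however, survives.

\begin{prop}
For all $\lambda,\mu\in\bbC$, the spaces $\cG^b$ are invariant under all contact vector fields on $\bbR^{2l+1|n}$.
\end{prop}

\begin{proof}
Changing $\mu$ alters the action of a contact field by left multiplication by a function, so we may take $\mu=\lambda$. The field then acts by a derivation $L$ of the algebra $\cD$. Here $L(\oD_v)=g_0+\sum g_i\oD_{w_i}$ for some functions $g_i$, and $L(\partial_t)$ is a first-order operator in the usual sense.

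Consider a product of $r$ fields $\oD$, all but at most one of which equal $\oD_v$. It differs from its symmetrization by a multiple of $\partial_t\oD_v^{\,r-2}$, so it lies in $\cG^{r+1}$. In particular, left composition with a first-order operator maps $\cG^b$ to $\cG^{b+3}$. By induction on $j$, it is thus enough to show that $L(\oD_v^{\,r})\in\cG^r$.

Expand $L(\oD_v^{\,r})$ by the Leibniz rule and move the functions to the left. The terms with $r$ factors $\oD$ add up to functions times symmetrized products, and so lie in $\cG^r$. Every other term is a function times a product of the above kind with at most $r-1$ factors, and also lies in $\cG^r$.
\end{proof}

\end{document}
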